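\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}

\title{The two-point function of quadrangulations\\ with no multiple edges, by removal of a single edge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and self-contained proof of the formulas of Bouttier and Guitter for the distance-dependent two-point function of planar quadrangulations with no multiple edges. Its combinatorial content is the removal of one boundary edge at a local maximum of the distance to the root. This gives a recursion with distance-dependent weights, and the formulas follow by differentiating it once. No coding by trees, cutting along geodesics or enumeration of general quadrangulations is needed. We also deduce the local limit and the scaling limit of the distance profile, the latter with a single contour integral.
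\end{abstract}

\section{Introduction}

\subsection{The problem}

The two-point function of a family of maps counts its members with two marked points at a prescribed distance. For general planar quadrangulations, it was obtained in \cite{BDG} by way of labeled trees. Forbidding multiple edges makes the problem harder, as this constraint is not local on the tree. The answer for these \emph{simple} quadrangulations is the main result of Bouttier and Guitter in \cite{BG}. It takes the form of a quotient of two explicit series in a variable conjugate to the distance.

The proof in \cite{BG} starts from Schaeffer's bijection \cite{Sch} and characterizes the trees that code for simple maps. It then counts a relaxed family of trees, assembles these into chains, and restores the missing constraints by inclusion-exclusion. A second argument in the same paper starts from the two-point functions of general quadrangulations, again supplied by trees. It squeezes the 2-cycles that do not separate the marked points and cuts along those that do. Bouttier, Guitter and Manet \cite{BGM} recently extended this second argument to block-weighted maps, taking their explicit series from \cite{BG}, and established the scaling limit by contour integration in two variables. The auxiliary series $r_\ell$ below can also be reached by cutting maps along geodesics into slices \cite{Gui}.

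Here we return to Tutte's method of deleting a boundary edge \cite{Tut}, which Brown \cite{Bro} used to count simple quadrangulations of a polygon. Deleting an edge usually changes distances. Our starting point is that it does not when the edge is taken at a \emph{peak} of the distance along the boundary. We may therefore carry an arbitrary weight for each distance through the recursion, and marking a second point amounts to taking a derivative.

Several ingredients are borrowed. The product over a Dyck path in \eqref{product} is modeled on the slice decomposition of \cite{CF}. The shift of distances inside a 2-cycle, the re-rooting argument, and the identities \eqref{ternary} and \eqref{green} all appear in \cite{BG}; for \eqref{ternary}, see also \cite{Kub}. We prove each of them where it is needed. Tutte equations refined by boundary distances have also been used, for a different purpose, by Budd \cite{Bud}.

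Section 1.2 states the theorem, and Section 2 contains its entire proof. Section 3 draws the consequences for large maps, and Section 4 gathers a few comments.

\subsection{The two-point function: definitions and statement}

A quadrangulation is a planar map whose faces all have degree 4. If it has $n\ge1$ faces, it has $2n$ edges and $n+2$ vertices. It is \emph{pointed} if it has a marked vertex, called the origin. It is \emph{rooted} if it has a marked oriented edge, whose initial vertex is then the origin. The \emph{level} of a vertex is its distance from the origin. In a bipartite map, every edge joins two consecutive levels $\ell-1$ and $\ell$, and we say that it has level $\ell$.

For $\ell\ge1$, consider the following generating functions of simple quadrangulations, with a weight $z$ per face:
\begin{itemize}
\item $g_\ell$ counts rooted ones with a marked edge of level $\ell$ other than the root edge;
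\item $e_\ell$ counts rooted ones with a marked vertex of level $\ell$ not on the root edge;
\item $p_\ell$ counts pointed ones with a marked edge of level $\ell$.
\end{itemize}
In particular, $p_1$ counts rooted simple quadrangulations. Define the power series $r$, $y$ and $r_\ell$ ($\ell\ge0$) in $z$ by
\begin{equation}\label{defr}
r=1+zr^3,\qquad y=zr^2(1+y+y^2),\qquad
r_\ell=r\,\frac{(1-y^\ell)(1-y^{\ell+3})}{(1-y^{\ell+1})(1-y^{\ell+2})},
\end{equation}
and set, for $\ell\ge1$,
\begin{equation}
q_\ell=r_\ell-r_{\ell-1},\qquad f_\ell=r_{\ell+1}-r_{\ell-1},\qquad h_\ell=r_\ell f_\ell .
\end{equation}
These three series are $O(z^{\ell-1})$. For any sequence $(X_\ell)$, write $\hat X=\sum_{\ell\ge1}X_\ell\,t^{\ell-1}$.

\begin{theorem}[Bouttier and Guitter]
We have $p_1=zr(3-r)$ and
\begin{equation}\label{main}
\hat g=\frac{\hat h-1}{\hat h},\qquad
\hat e=\frac{\hat f-1}{\hat h},\qquad
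\hat p=p_1+\frac{\hat q-1}{\hat h}.
\end{equation}
\end{theorem}

\section{Quadrangulations with no multiple edges and edge removal}

\subsection{Patches and their generating functions}

A \emph{patch} is a planar map with a distinguished corner, in which every face has degree 4 except possibly the \emph{outer} face containing that corner. The vertex at this corner is the origin. The boundary may visit a vertex or an edge more than once. A patch is bipartite, so the levels read around the outer face from the distinguished corner form a Dyck path. We call this path the \emph{contour} and write it as a word in up steps $U$ and down steps $D$.

Give a weight $z$ to each inner face and, for $k\ge1$, a weight $u_k$ to each vertex of level $k$ and a weight $x_k$ to each edge of level $k$. Let $Z(\omega)$ be the generating function of simple patches with contour $\omega$. It is a power series in $z$ with polynomial coefficients. The only simple patches with outer degree 0 and 2 are the single vertex and the single edge, so that
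\begin{equation}\label{init}
Z(\emptyset)=1,\qquad Z(UD)=x_1u_1 .
\end{equation}

We also let $P_\ell$ be the generating function of rooted simple quadrangulations, weighted in the same way after all levels have been \emph{increased by $\ell-1$}. In $P_\ell$, every face has weight $z$, while the root edge and its two ends receive no weight.

\subsection{Removing an edge at a peak}

Let $\alpha UD\beta$ be a Dyck path in which the displayed peak has height $\ell$. We claim that
\begin{equation}\label{peak}
(1+x_\ell P_\ell)\,Z(\alpha UD\beta)=x_\ell u_\ell\,Z(\alpha\beta)
+x_\ell z\sum_{\sigma\in\{UDD,\,DUD,\,DDU\}}Z(\alpha U\sigma\beta),
\end{equation}
where the term $\sigma=DDU$ is absent if $\ell=1$.

In a patch with contour $\alpha UD\beta$, call $v$ the vertex at the peak, $b$ the edge followed by the step $U$, and $c$ the edge followed by the step $D$. The edge $c$ leads from $v$ to a vertex $w$ of level $\ell-1$. We show that both sides of \eqref{peak} count \emph{the patches with this contour that have no multiple edges once $c$ is deleted}.

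\medskip\noindent\emph{Right-hand side.}
If $b=c$, then $v$ is a leaf. Removing it with its edge leaves an arbitrary simple patch with contour $\alpha\beta$. This gives the first term.

If $b\ne c$, delete $c$. Each vertex other than the origin still has an edge leading one level down, since $v$ keeps $b$. Hence the map stays connected and \emph{no level changes}. As $c$ was not a bridge, its other side was an inner face, which now merges with the outer face. The step $D$ is thereby replaced by three steps from level $\ell$ to level $\ell-1$, that is, by one of the words $\sigma$. Conversely, in any simple patch with contour $\alpha U\sigma\beta$, we may draw an edge $c$ in the outer face so as to close the three steps of $\sigma$ into a face. It joins consecutive levels and therefore changes no level. This gives the sum.

\medskip\noindent\emph{Left-hand side.}
If no edge is parallel to $c$, the patch is simple, and we get $Z(\alpha UD\beta)$. Otherwise, exactly one edge $c'$ is parallel to $c$, and the two bound a disk not containing the outer face. Erasing $c$ and the interior of this disk leaves a simple patch with the same contour, with $c'$ in the place of $c$. The disk itself, with $c$ glued to $c'$, is a simple quadrangulation, which we root from $w$ to $v$. Conversely, any rooted simple quadrangulation can be slit along its root edge and attached in this way along the step $D$ of any simple patch with contour $\alpha UD\beta$.

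The disk creates no shortcut, because $v$ and $w$ are already adjacent. Moreover, a shortest path from the origin that enters the disk at $v$ can be rerouted through $w$. The levels in the disk are thus $\ell-1$ plus the distances from $w$. This case therefore contributes $x_\ell P_\ell\,Z(\alpha UD\beta)$, the factor $x_\ell$ being the weight of $c$. This proves \eqref{peak}.

\medskip
Every nonempty Dyck path has a peak, and $P_\ell=O(z)$. Given the $P_\ell$, the relations \eqref{peak} and $Z(\emptyset)=1$ therefore determine $[z^n]Z(\omega)$, by induction on $n$ and then on the length of $\omega$. To solve them, define series $R_\ell$, order by order in $z$, by $R_0=0$ and
\[
(1+x_\ell P_\ell)R_\ell=x_\ell u_\ell+x_\ell z\,R_\ell(R_{\ell+1}+R_\ell+R_{\ell-1}),\qquad \ell\ge1 .
\]
Then
\begin{equation}\label{product}
Z(\omega)=\prod_{\text{down steps }k\to k-1\text{ of }\omega}R_k ,
\end{equation}
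since inserting this product in \eqref{peak} gives the equation defining $R_\ell$, multiplied by the factors coming from $\alpha$ and $\beta$. In particular $R_1=Z(UD)$, which we know from \eqref{init}. We have obtained
\begin{equation}\label{rec}
\boxed{\ \frac{u_\ell}{R_\ell}+z(R_{\ell-1}+R_\ell+R_{\ell+1})=\frac1{x_\ell}+P_\ell\quad(\ell\ge1),
\qquad R_0=0,\quad R_1=x_1u_1.\ }
\end{equation}
It remains to expand \eqref{rec} to first order around the point where all $u_k$ and $x_k$ equal 1.

\subsection{Solution for uniform weights}

We first check that the series \eqref{defr} satisfy
\begin{equation}\label{ternary}
r_\ell-z\,r_{\ell-1}r_\ell r_{\ell+1}=1,\qquad \ell\ge1 .
\end{equation}
With the notation $[k]=1-y^k$, we have
\[
\frac{r_\ell}{r}=1-\frac{y^\ell[1][2]}{[\ell+1][\ell+2]},\qquad
\frac{r_{\ell-1}r_\ell r_{\ell+1}}{r^3}=\frac{[\ell-1][\ell+4]}{[\ell+1][\ell+2]}
=1-\frac{y^{\ell-1}[2][3]}{[\ell+1][\ell+2]} .
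\]
So \eqref{ternary} follows from $r-zr^3=1$ and $y[1]=zr^2[3]$, which are the definitions of $r$ and $y$. As $r_0=0$, it gives $r_1=1$.

Now let $C_\ell=1/r_\ell+z(r_{\ell-1}+r_\ell+r_{\ell+1})$. Subtracting \eqref{ternary} at $\ell$ from \eqref{ternary} at $\ell+1$ yields $r_\ell r_{\ell+1}(C_\ell-C_{\ell+1})=0$. Hence $C_\ell=C_1=1+z(1+r_2)$ for all $\ell$, which says that $(r_\ell)$ solves
\[
X_0=0,\qquad X_\ell=1+zX_\ell(X_{\ell-1}+X_\ell+X_{\ell+1}-1-X_2)\quad(\ell\ge1).
\]
When all $u_k$ and $x_k$ equal 1, the sequence $(R_\ell)$ solves the same system. Indeed, every $P_\ell$ is then $p_1$, and \eqref{rec} at $\ell=1$ gives $p_1=z(1+R_2)$. The system determines its solution order by order in $z$, so $R_\ell=r_\ell$ for these weights. Letting $\ell\to\infty$ in \eqref{rec}, we find $p_1=1/r+3zr-1=zr(3-r)$.

\subsection{Two-point function by linearization}

Let a dot denote the derivative with respect to one of the variables $x_m$ or $u_m$, taken where all $u_k$ and $x_k$ equal 1. For a sequence $X$ with $X_0=0$, put
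\[
(LX)_\ell=\frac{X_\ell}{r_\ell^2}-z(X_{\ell-1}+X_\ell+X_{\ell+1}),\qquad\ell\ge1 .
\]
Thus $L$ is a symmetric tridiagonal matrix. Differentiating \eqref{rec} gives
\begin{equation}\label{lin}
(L\dot R)_\ell=\dot x_\ell+\frac{\dot u_\ell}{r_\ell}-\dot P_\ell,\qquad \dot R_1=\dot x_1+\dot u_1 .
\end{equation}
We eliminate $\dot R$ by pairing with $h$. Set $h_0=r_{-1}=0$. The sum $h_{\ell-1}+h_\ell+h_{\ell+1}$ telescopes to $r_{\ell+1}r_{\ell+2}-r_{\ell-2}r_{\ell-1}$, so that, by \eqref{ternary},
\begin{equation}\label{green}
(Lh)_\ell=\frac{(r_{\ell+1}-zr_\ell r_{\ell+1}r_{\ell+2})-(r_{\ell-1}-zr_{\ell-2}r_{\ell-1}r_\ell)}{r_\ell}=\delta_{\ell,1}.
\end{equation}
By symmetry of $L$, we get $\sum_\ell h_\ell(L\dot R)_\ell=\dot R_1$; the sum is finite at each order in $z$ because $h_\ell=O(z^{\ell-1})$. With \eqref{lin}, this reads
\begin{equation}\label{pair}
\sum_{\ell\ge1}h_\ell\dot P_\ell=\sum_{\ell\ge1}(h_\ell\dot x_\ell+f_\ell\dot u_\ell)-\dot x_1-\dot u_1 .
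\end{equation}

Differentiating $P_\ell$ with respect to $x_m$ marks an edge whose level before the shift is $m+1-\ell$. Thus $\dot P_\ell=g_{m+1-\ell}$ for $\ell\le m$, and $\dot P_\ell=0$ otherwise. The same holds for $u_m$, with $e$ in place of $g$. The two cases of \eqref{pair} are therefore
\[
\sum_{\ell=1}^m h_\ell\,g_{m+1-\ell}=h_m-\delta_{m,1},\qquad
\sum_{\ell=1}^m h_\ell\,e_{m+1-\ell}=f_m-\delta_{m,1},
\]
which are the first two formulas of \eqref{main}.

For the third, take a map counted by $e_\ell$ and measure levels from its marked vertex. The root edge then has level $\ell$ or $\ell+1$, and in each case its orientation is determined. For $\ell=1$, the first case is excluded by the definition of $e_1$. Hence $e_1=p_2$ and $e_\ell=p_\ell+p_{\ell+1}$ for $\ell\ge2$, that is, $t\hat e=(1+t)(\hat p-p_1)$. Likewise, $f_\ell=q_\ell+q_{\ell+1}$ and $q_1=1$ give $t(\hat f-1)=(1+t)(\hat q-1)$. The third formula thus follows from the second, and the theorem is proved. \qed

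\section{Distance statistics in large maps}

We now recover from \eqref{main} the limit laws found in Section 3 of \cite{BG}.

\subsection{Sum rules and behavior near the critical point}

Put $z_c=4/27$. Lagrange inversion and Stirling's formula give the classical count
\begin{equation}\label{count}
[z^n]p_1=\frac{2\,(3n-3)!}{n!\,(2n-1)!}\sim\frac{2}{9\sqrt{3\pi}}\,z_c^{-n}n^{-5/2}.
\end{equation}
By their definitions, the sums over $\ell$ of $[z^n]g_\ell$, $[z^n]e_\ell$ and $[z^n]p_\ell$ are equal to this number multiplied by $2n-1$, $n$ and $(n+2)/2$ respectively.

Write $\hat p_*=\hat p-p_1$. For any derivation $\partial$ acting on functions of $z$, the theorem implies
\begin{equation}\label{der}
\partial\hat g=(1-\hat g)^2\,\partial\hat h,\qquad
\partial\hat p_*=(1-\hat g)\,\partial\hat q-(1-\hat g)\hat p_*\,\partial\hat h .
\end{equation}
The prefactors have summable coefficients. Indeed, expand any of them as $\sum B_{k,j}t^k(z/z_c)^j$. Then
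\begin{equation}\label{tail}
\sum_k|B_{k,j}|=O\big((j+1)^{-3/2}\big),
\end{equation}
because this bound holds for $\hat g$ and $\hat p_*$, by positivity and \eqref{count}, and is preserved by products. At $t=1$ we have $\hat q=r$ and $\hat h=r^2$, and $r(z_c)=3/2$. So the sum of all the $B_{k,j}$ is
\begin{equation}\label{mass}
\tfrac{16}{81}\ \text{ for }(1-\hat g)^2,\qquad \tfrac49\ \text{ for }1-\hat g,\qquad
\tfrac8{81}\ \text{ for }(1-\hat g)\hat p_* .
\end{equation}
This will reduce all asymptotics to those of the explicit series $q_\ell$ and $h_\ell$.

Let $\Omega$ be the open unit disk slit along $[z_c,1)$. The cubic defining $r$ has discriminant $z(4-27z)$, so $r$ continues analytically to $\Omega$. If $r$ is real at a point of $\Omega$, then so is $z=(r-1)/r^3$, and then $1/2<r<3/2$. Hence $y+1/y=1/(r-1)$ avoids $[-2,2]$, and $y$ is analytic in $\Omega$ with $|y|<1$. The $r_\ell$ are thus analytic in $\Omega$, and bounded uniformly in $\ell$ on its compact subsets.

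Near $z_c$, set $z=z_c(1-\eta^2)$, $y=e^{-2a}$ and $\kappa=r\sinh2a$. From $r=1+1/(2\cosh2a)$ we find
\begin{equation}\label{exp}
\eta^2=\tfrac43a^4-\tfrac{56}{27}a^6+O(a^8),\qquad
\kappa/a=3\big(1+\tfrac45a^4-\tfrac87a^6+O(a^8)\big).
\end{equation}
So $a^2$ is analytic in $\eta$, and $a\sim\big(\frac34(1-z/z_c)\big)^{1/4}$ with the principal branch. In particular $|\arg a|\le\pi/3$ near $z_c$. In these variables, \eqref{defr} gives
\begin{equation}\label{coth}
r_\ell=r+\kappa\big(\coth((\ell+2)a)-\coth((\ell+1)a)\big),\qquad
r_\ell r_{\ell+1}=r^2+\kappa^2\coth'((\ell+2)a).
\end{equation}

\subsection{Local limit}

Fix $\ell$ and put $N=(\ell+1)(\ell+2)$. Expanding $r_\ell=r_\ell-r_0$ by means of \eqref{coth}, we get
\begin{equation}\label{rloc}
r_\ell=\frac\kappa a\,(N-2)\Big(\frac1{2N}-\frac{a^4}{15}+\frac{2(N+3)}{189}\,a^6+O(a^8)\Big).
\end{equation}
Thus $r_\ell$ belongs to the ring of functions $F$ that are analytic in $\Omega$ and are given near $z_c$ by a convergent series in $\eta$ with no linear term. So do $g_\ell$, $e_\ell$ and $p_\ell$: since $1/h_1=1/r_2=1-zr_3$, they are polynomials in $z$ and the $r_k$. For such an $F$, the transfer theorem \cite[Chapter VI]{FS} states that $z_c^nn^{5/2}[z^n]F\to\frac{3}{4\sqrt\pi}[\eta^3]F$. Therefore
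\[
\Lambda F:=\lim_{n\to\infty}\frac{[z^n]F}{[z^n]p_1}=\frac{27\sqrt3}{8}\,[\eta^3]F,
\qquad \Lambda(FG)=F(z_c)\,\Lambda G+G(z_c)\,\Lambda F .
\]
From \eqref{exp} and \eqref{rloc},
\begin{equation}\label{rcrit}
r_\ell(z_c)=\frac{3(N-2)}{2N},\qquad \Lambda r_\ell=\frac{27(N-2)(N-6)(5N-4)}{1120\,N}.
\end{equation}

In a large rooted simple quadrangulation, the mean numbers of vertices and edges of level $\ell$ tend to $\langle V_\ell\rangle=\delta_{\ell,1}+\Lambda e_\ell$ and $\langle E_\ell\rangle=\delta_{\ell,1}+\Lambda g_\ell$. They are given for every $\ell$ by inserting \eqref{rcrit} in \eqref{der}, with $\partial=\Lambda$ and the prefactors taken at $z_c$, and using $t\hat e=(1+t)\hat p_*$. For instance,
\[
\langle V_1\rangle=\langle E_1\rangle=\tfrac{133}{25},\qquad
\langle V_2\rangle=\tfrac{1809}{125},\qquad \langle E_2\rangle=\tfrac{2727}{125},
\]
in agreement with \cite{BG}. For large $\ell$, \eqref{rcrit} gives $\Lambda q_\ell\sim\frac{27}{56}\ell^3$ and $\Lambda h_\ell\sim\frac{81}{56}\ell^3$. Dominated convergence in the convolutions \eqref{der}, with the values \eqref{mass}, then yields
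\[
\Lambda p_\ell\sim\tfrac1{14}\ell^3,\qquad \langle V_\ell\rangle\sim\tfrac17\ell^3,\qquad \langle E_\ell\rangle\sim\tfrac27\ell^3 .
\]

\subsection{Scaling limit}

We now let $n\to\infty$ with $\ell/n^{1/4}\to\lambda>0$. Taking differences in \eqref{coth} gives
\[
q_\ell=\frac\kappa a\int_0^1\!\!\int_0^1a^3\coth''((\ell+s+s')a)\,ds\,ds',\qquad
h_\ell=\Big(\frac\kappa a\Big)^2\int_1^2a^3\coth''((\ell+s)a)\,ds .
\]
The function $\psi(\xi)=\coth''\xi-2/\xi^3$ and its derivative are bounded in the sector $|\arg\xi|\le\pi/3$. With \eqref{exp}, it follows that, \emph{uniformly in $\ell\ge1$},
\begin{equation}\label{unif}
q_\ell(z)-q_\ell(z_c)=3a^3\psi(\ell a)+O(a^4),\qquad
h_\ell(z)-h_\ell(z_c)=9a^3\psi(\ell a)+O(a^4).
\end{equation}

Apply Cauchy's formula to these differences along $z=z_c(1+\tau/n)$. Here $\tau$ follows the contour $\mathcal H$ that comes in along $\arg\tau=-\pi/4$, turns around the unit circle through $-1$, and leaves along $\arg\tau=\pi/4$. We truncate this path and close it by an arc of $|z|=1/2$, which contributes $O(2^n)$ and is negligible against $z_c^{-n}$. On the rest of the path, the differences \eqref{unif} are $O(|\tau/n|^{3/4})$ uniformly in $\ell$, and $|1+\tau/n|^{-n-1}=O(e^{-\gamma|\tau|})$ for some $\gamma>0$. Hence
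\begin{equation}\label{bound}
z_c^n[z^n]q_\ell\ \text{ and }\ z_c^n[z^n]h_\ell\ \text{ are }O(n^{-7/4})\text{ uniformly in }\ell .
\end{equation}
For fixed $\tau$, we have $n^{1/4}a\to\mu:=(-3\tau/4)^{1/4}$. By dominated convergence, the two quantities in \eqref{bound}, multiplied by $n^{7/4}$, tend to $3I(\lambda)$ and $9I(\lambda)$, where
\[
I(\lambda)=\frac1{2\pi i}\int_{\mathcal H}e^{-\tau}\mu^3\coth''(\lambda\mu)\,d\tau .
\]
We replaced $\psi$ by $\coth''$ here, which is harmless since $\int_{\mathcal H}e^{-\tau}d\tau=0$.

Next use \eqref{der} with $\partial=z\,d/dz$. The coefficient of $t^{\ell-1}(z/z_c)^n$ in each product on the right is
\[
\sum_{k<\ell,\ j<n}B_{k,j}\,A_{\ell-k,n-j},
\]
where $A_{\ell,n}$ is $nz_c^n[z^n]q_\ell$ or $nz_c^n[z^n]h_\ell$, and so is $O(n^{-3/4})$ by \eqref{bound}. By \eqref{tail}, the terms with $j>n/2$ add up to $O(n^{-3/2}\,n^{1/4})=o(n^{-3/4})$. The other terms, multiplied by $n^{3/4}$, are dominated by a constant times $|B_{k,j}|$. In the limit, each prefactor may therefore be replaced by its value \eqref{mass}. Recalling that $e_\ell=p_\ell+p_{\ell+1}$, we obtain
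\[
n^{7/4}z_c^n\,[z^n]\,(g_\ell,\,e_\ell,\,p_\ell)\longrightarrow\big(\tfrac{16}9,\,\tfrac89,\,\tfrac49\big)\,I(\lambda).
\]

Finally, divide by the totals given after \eqref{count}. In each of the three ensembles, $n^{1/4}$ times the probability that the marked edge or vertex has level $\ell$ tends to $\tilde\rho(\lambda)=4\sqrt{3\pi}\,I(\lambda)$. Folding $\mathcal H$ onto the positive axis and setting $\tau=\zeta^2$, we arrive at
\begin{equation}
\tilde\rho(\lambda)=\frac{8\sqrt3}{i\sqrt\pi}\int_{-\infty}^{\infty}\zeta\,e^{-\zeta^2}\,
\frac{\mu^3\cosh(\lambda\mu)}{\sinh^3(\lambda\mu)}\,d\zeta,\qquad \mu=3^{1/4}\sqrt{-i\zeta/2}.
\end{equation}
The profile $\rho$ of general quadrangulations \cite{BDG,BG} is the same expression without the prefactor $\sqrt3$ and with $\mu=\sqrt{-3i\zeta/2}$. Thus $\tilde\rho(\lambda)=3^{-1/4}\rho(3^{-1/4}\lambda)$, which is the universality statement of \cite{BG}.

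\section{Discussion and conclusion}

The formulas \eqref{main} came from one double count, \eqref{peak}, and one derivative. Multiple edges were handled one at a time, at the moment when they could appear, and no map with two marked points had to be decomposed. The argument also explains the common denominator in \eqref{main}. By \eqref{green}, $h$ is the first column of the inverse of $L$, and this matrix is the same whether we mark a vertex or an edge.

If multiple edges are allowed, the right-hand side of \eqref{peak} counts all patches with the given contour. The term $x_\ell P_\ell$ and the condition $R_1=x_1u_1$ then disappear. For uniform weights, we are left with a direct proof of the recursion $R_\ell=1+zR_\ell(R_{\ell-1}+R_\ell+R_{\ell+1})$ of \cite{BDG}.

The closed form of $r_\ell$ was verified here rather than discovered; constructive routes to such expressions are given in \cite{CF,Gui}. We have also not revisited the second topic of \cite{BG}, the geometry of baby universes in general quadrangulations.

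\end{document}
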